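\documentclass[11pt]{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\a{\alpha}
\def\b{\beta}
\def\z{\zeta}
\DeclareMathOperator\val{val}

\begin{document}

\title{Optimal Resistor Networks of Small Average Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How small can the average resistance be in a large graph of average
degree $3$? Johnson and Walters showed that the answer lies between $1$
and $1.2908$. We give a better construction, and a lower bound, which
together show that it is $1.2900653$, correct to seven decimal places.
More generally, the minimum is an exactly linear function of the average
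degree from $2$ up to a point between $3.288$ and $3.292$, and no
further. We also describe the optimal graphs of average degree at most
$3.288$, and deduce the lower bound conjectured by Johnson and Walters for
every real average degree.

The main idea is that an optimal graph cannot be improved by cutting
edges and joining up the pieces differently. This forces almost all of it,
apart from its leaves, to be built from three small subgraphs.
\end{abstract}

\section{Introduction}\label{s:intro}

We view a graph $G$, in which multiple edges are allowed, as a network of
unit resistors, and write $A(G)$ for the average over all pairs of
vertices of the effective resistance between them. Let $a(\a)$ be the
limit, as $n\to\infty$, of the least value of $A(G)$ among graphs with $n$
vertices and at most $\a n/2$ edges.

At $\a=3$ both a star of triangles and a random cubic graph give $4/3$.
Johnson and Walters~\cite{JW} discovered that neither is optimal: by
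combining leaves with a graph whose degrees are $3$ and $4$ they proved
that $a(3)\le1.2908$. Their lower bound is $a(3)\ge1$, and they
conjectured a lower bound of about $1.286$. We know of no later
improvement to either bound. Our main result essentially closes the gap.

\begin{theorem}\label{t:main}
There are constants $\kappa$ and $\a^*$, with
\[
0.70993467<\kappa\le0.70993474\qquad\text{and}\qquad3.288<\a^*<3.292,
\]
such that $a(\a)\ge2-\kappa(\a-2)$ for all $\a\ge2$, with equality if and
only if $\a\le\a^*$. In particular,
\[
1.29006526\le a(3)<1.29006533.
\]
\end{theorem}

The lower bound comes from finding out what optimal graphs look like. Call
a vertex of degree $4$ a \emph{hub}. Call a vertex of degree $3$ a
\emph{middle} if exactly one of its edges goes to a hub, and an \emph{end}
if exactly two do. A \emph{cell} is a subgraph of one of the following
kinds:
\begin{itemize}
\item[$P$:] a single hub;
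\item[$Y$:] a path end--middle--end, with a hub joined to the middle;
\item[$Z$:] a path end--middle--middle--end, with a separate hub joined to
each middle.
\end{itemize}
In each case we require that every other edge meeting the cell joins a hub
to an end; we call these edges \emph{links}. A graph is \emph{cellular} if
its vertices are partitioned into cells.

\begin{theorem}\label{t:structure}
Fix $\a>2$. Suppose that $G_n$ has $n$ vertices and at most $\a n/2$
edges, and that $A(G_n)\to a(\a)$. If $\a\le3.288$ then all but $o(n)$
vertices of $G_n$ are leaves or lie in cells, and the number of leaves is
$\frac{\a_n-\a}{\a_n-2}n+o(n)$ for some $\a_n\in[3.2885,3.2918]$. If
$\a\ge3.292$ then $G_n$ has $o(n)$ leaves.
\end{theorem}
\noindent%
Previously, leaves were known to form a positive proportion for $\a<2.25$,
and a vanishing proportion for $\a\ge3.83$~\cite{JW}.

We also obtain Conjecture~1 of~\cite{JW} in full. Put
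$l(x)=\frac{x-1}{x(x-2)}$, and let $f$ be the largest convex function on
$[2,\infty)$ with $f(2)\le1$ and $f\le l$.

\begin{corollary}\label{c:conj}
For every real $\a\ge2$ we have $a(\a)\ge2f(\a)$.
\end{corollary}

We do not find $\kappa$ in closed form, and we do not decide what happens
to the leaves when $3.288<\a<3.292$.

\subsubsection*{Motivation and Related Work}

Minimising $A(G)$ is the problem of finding an A-optimal design with blocks
of size two; see Bailey and Cameron~\cite{BC}. We use the rooted model
of~\cite{JW}, and our construction refines the one given there. The
equations for resistances in a covering tree are standard and go back to
Aomoto~\cite{Aomoto}; see also~\cite{ABS}. Our switching argument, which
spreads the hubs out evenly, is in the spirit of Hubbard's
description~\cite{Hubbard} of the ground states of repelling particles on
a line.

\subsubsection*{Layout of the Paper}

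Sections~\ref{s:defns} and~\ref{s:basic} turn the problem into one about
trees, and Section~\ref{s:upper} gives the construction. The lower bound
has three parts. We restrict the degrees in Section~\ref{s:degrees}, treat
cellular graphs in Section~\ref{s:cellular}, and reduce to the cellular
case in Section~\ref{s:defects}. The results above are deduced in
Section~\ref{s:optimal}, and we finish with two open problems. Routine
numerical estimates are collected in the Appendix.

\section{Definitions and Notation}\label{s:defns}

A \emph{rooted graph} $G$ has a root $\rho$, together with $n$ other
vertices and $m$ edges. From now on `vertex' means non-root vertex, and
paths, distances and girth refer to $G-\rho$. An unrooted graph is treated
as a rooted graph with no edges at $\rho$. Let
$B(G)=\frac1n\sum_xR_{x\rho}$ be the average resistance to the root, and
let $b(\a)$ be the infimum of $B(G)$ over rooted graphs whose
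\emph{average degree} $2m/n$ is at most $\a$. We use the following
results.

\begin{theorem}[Johnson and Walters~\cite{JW}]\label{t:JW}
The function $b$ is convex and continuous on $[2,\infty)$, and satisfies
$a=2b$, $b(2)=1$ and $b(\a)\ge1/(\a-1)$. For any unrooted graph $G$ and
any $s\ge1$ one can join a root to $G$ by $s$ edges so that the resulting
graph $G'$ has $B(G')\le\frac12A(G)+\frac1{2s}A(G)+\frac1s$.
\end{theorem}

We define
\begin{equation}\label{e:kappa}
\kappa=\sup\frac{\sum_x(1-R_{x\rho})}{m-n},\qquad\lambda=1+\kappa,
\end{equation}
the supremum being over connected rooted graphs with $m>n$. Thus
$b(\a)\ge1-\kappa(\a-2)/2$, and Theorem~\ref{t:JW} shows that
$\kappa\le2$.

A \emph{cover} of $G$ is a covering graph of $G-\rho$ in which each vertex
has as many edges to the root as its image. Finite covers, which we take
to have the same number of sheets over each component, exist with
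arbitrarily large girth. In the universal cover, let $R_x$ be the
resistance from $x$ to the root and infinity wired together, and put
$R_\rho=0$. Equivalently,
\begin{equation}\label{e:walks}
R_x=\frac1{d_x}\sum_{k\ge0}\pi_k(x),
\end{equation}
where $d_x$ is the degree of $x$ and $\pi_k(x)$ is the probability that
simple random walk from $x$ on the universal cover, killed at the root, is
at $x$ after $k$ steps. Put
\[
T(G)=\sum_{x\in V(G)}R_x\qquad\text{and}\qquad
\Phi(G)=T(G)-\lambda n+\kappa m.
\]
We call $\Phi(G)$ the \emph{cost} of $G$. Passing to a finite cover
multiplies $n$, $m$, $T$ and $\Phi$ by the same factor.

For an edge $xy$ of a tree, the \emph{branch} $\b_{xy}$ consists of this
edge and everything beyond it. It is \emph{attached} at $x$, its
\emph{top} is $y$, and the other neighbours of $y$ are the
\emph{children}. Hold $x$ at potential $1$, with the root and infinity at
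potential $0$. Let $\z=\z_{xy}$ be the potential at $y$, let $w=w_{xy}$ be
the sum of the squares of the potentials in the branch (not counting $x$),
and let $p=1-\z$ be its conductance. If $y=\rho$ then $\z=w=0$.

We often identify a branch with the pair $(\z,w)$, and inequalities between
pairs are coordinatewise. If $y$ has degree $d$, and the other branches
attached at $y$ are $\b_1,\dots,\b_{d-1}$, then we write
$\b_{xy}=[\b_1,\dots,\b_{d-1}]$. We have
\begin{equation}\label{e:rec}
\z=\frac1{d-\sum\z_i},\qquad w=\z^2\Bigl(1+\sum w_i\Bigr).
\end{equation}
Let $g=g(u,v)$ be the non-negative solution of $g(1+g)=uv$. The series and
parallel laws give
\begin{equation}\label{e:edge}
R_x=\frac{\z_{yx}}{1-\z_{xy}\z_{yx}},\qquad
R_y=\z_{xy}+\z_{xy}^2R_x,\qquad\z_{xy}R_x=g(R_x,R_y).
\end{equation}
When unit current enters at $x$, the current along $xy$ is
$I_{xy}=p_{xy}R_x=R_x-g(R_x,R_y)$, and $\sum_yI_{xy}=1$. Multiplying by
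$\mu-R_x$ and summing, we see that for any real $\mu$
\begin{equation}\label{e:F}
\mu n-T(G)=\sum_{xy\in E(G)}F_\mu(R_x,R_y),
\end{equation}
where, with $s=u+v$ and $g=g(u,v)$,
\[
F_\mu(u,v)=(\mu-u)(u-g)+(\mu-v)(v-g)=(\mu+g)s-s^2+2g(1+g-\mu).
\]
Any $u>0$ equals $l(d)$ for some real $d>2$, and then $u-g(u,u)=1/d$. So
\begin{equation}\label{e:diag}
F_\mu(u,u)=\tfrac2d\bigl(\mu-l(d)\bigr).
\end{equation}

\section{Basic Properties of the Cost}\label{s:basic}

We first check that nothing is lost by working in the universal cover.

\begin{lemma}\label{l:cover}
For every rooted graph, $T(G)\le nB(G)$. If $T(G)$ is finite then
$b(2m/n)\le T(G)/n$, and so $\Phi(G)\ge0$.
\end{lemma}
\begin{proof}
The resistance $R_{x\rho}$ is given by~(\ref{e:walks}) with the walk taken
on $G$ itself. Distinct closed walks from a vertex of a cover project to
distinct closed walks in $G$, which gives the first claim. If $G$ is
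connected then the same observation, with dominated convergence, shows
that $B(G_i)\to T(G)/n$ for any finite covers $G_i$ whose girth tends to
infinity.

In general, if $T(G)$ is finite then each component of $G-\rho$ with no
edge to the root contains a cycle. Take an $N$-sheeted cover which is
connected over each such component, and join each of these components to
the root by one edge. This does not increase $T/n$. Now let $N\to\infty$
and use the continuity of $b$.
\end{proof}

Call a graph \emph{reduced} if all degrees are at least $2$ and there is no
path of three vertices of degree $2$. We need to know how the cost of such
a graph responds to local changes.

If $z$ lies in a branch attached at $x$, and has potential $V_z$ in the
definition of $w$, then $R_z=R_z^0+V_z^2R_x$, where $R_z^0$ is the
resistance when $x$ is identified with the root. Thus, up to a term
depending only on the branch, the branch contributes $wR_x$ to the total
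resistance. This explains the following definition.

\begin{defn}
A \emph{cluster} $X$ is one of the following objects.
\begin{itemize}
\item A finite tree with branches attached. Its \emph{value} is
\[
\val(X)=\sum_x\Bigl(R_x-\lambda+\frac{\kappa d_x}2\Bigr)
+\sum_\b w_\b R_{x(\b)},
\]
where $x$ runs over the finite tree and $\b$ is attached at $x(\b)$.
\item A single edge with its two branches $\b,\b'$. Its value is
\[
K(\b,\b')=\frac{w\z'+w'\z}{1-\z\z'}.
\]
\item A \emph{loose} branch, meaning one whose first edge has been
deleted. Its value is $w/p-\kappa/2$.
\end{itemize}
A \emph{surgery} takes apart some clusters of the first two sorts,
discards their finite trees, and assembles their branches into new
clusters. Its \emph{effect} is the total value of the new clusters minus
that of the old.
\end{defn}

If the old clusters lie in disjoint trees then the effect is exactly the
change in cost. The next lemma transfers this to finite graphs.

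\begin{lemma}\label{l:surgery}
Let $G$ be reduced, with girth at least $\ell$. Perform any number of
surgeries, each involving a bounded number of vertices and branches, on
clusters at mutual distance at least $\ell$. Then $\Phi$ changes by the sum
of their effects, with an error of $o(1)$ per surgery as $\ell\to\infty$,
uniformly in $G$. Up to the same error, each effect is determined by the
balls of radius $\ell/4$ about the clusters.
\end{lemma}
\begin{proof}
A finite connected set $S$ of vertices in a tree sends out
$2+\sum_{x\in S}(d_x-2)$ edges. In the universal cover of a reduced graph
this is at least a constant multiple of $\sum_{x\in S}d_x$. The same holds
after the surgeries, since paths of degree-$2$ vertices still have bounded
length and any leaves are far apart. By Cheeger's inequality
(see~\cite[Chapter~6]{LP}) there is a fixed $\theta<1$ with
$\pi_k(x)\le\theta^k$ in all the trees concerned.

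By~(\ref{e:walks}), $T$ is a weighted count of those closed walks which lift
to closed walks. Walks avoiding the vertices touched by a surgery
contribute the same before and after. By shifting the starting point, the
walks of length $k\ge1$ through any given vertex contribute at most
$k\theta^k$. So walks of length more than $\ell/4$ account for $o(1)$ per
surgery. The shorter walks are the same as when each surgery is performed
on disjoint trees.
\end{proof}

\begin{remark}
The proof shows that, in reduced graphs, $R_x$ is bounded and is determined
up to $O(\theta^r)$ by the ball of radius $r$ about $x$. The lemma also
applies to a finite graph with infinite branches attached, if each such
branch is counted as contributing $wR_x$ to $T$. Indeed, this amounts to
counting just the closed walks that meet the finite graph.
\end{remark}

The simplest surgery is a \emph{switch}, which replaces edges $xy$ and
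$x'y'$ by $xy'$ and $x'y$. Let $\b_1,\b_2,\b_1',\b_2'$ be the branches of
the old edges with tops $x,y,x',y'$, and put $\delta\z_i=\z_i-\z_i'$ and
$\delta w_i=w_i-w_i'$. The effect is $-\Delta$, where
\begin{align}
\Delta&=K(\b_1,\b_2)+K(\b_1',\b_2')-K(\b_1,\b_2')-K(\b_1',\b_2)\notag\\
&=\frac{\delta w_1\,\delta\z_2+\delta w_2\,\delta\z_1
+\bigl(K(\b_1,\b_2)+K(\b_1',\b_2')\bigr)\delta\z_1\,\delta\z_2}
{(1-\z_1\z_2')(1-\z_1'\z_2)}.\label{e:switch}
\end{align}
To see the second form, note that $K$ is the derivative of
$-\log(1-\z\z')$ when each $\z$ moves with velocity $w$. Hence $\Delta$ is
the derivative of
$\log\bigl(1+\frac{\delta\z_1\delta\z_2}{(1-\z_1\z_2)(1-\z_1'\z_2')}\bigr)$.

\section{The Construction}\label{s:upper}

Call $(n-T(G))/(m-n)$ the \emph{efficiency} of $G$. By Lemma~\ref{l:cover}
it is at most $\kappa$.

\begin{lemma}\label{l:construction}
There is a cellular graph with efficiency greater than $0.70993467$.
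\end{lemma}
\begin{proof}
Take eleven classes of vertices, with the following sizes and neighbours.
\[
\begin{array}{c|c|l|c}
\text{class}&\text{size}&\text{neighbours}&u\\\hline
H_0&1&E_1,E_1,E_1,E_1&0.46725100\\
H_1&4&M_1,E_2,E_2,E_3&0.46981106\\
H_2&4&M_2,E_1,E_4,E_4&0.46926026\\
H_3&4&M_3,E_2,E_2,E_3&0.46924973\\
M_1&4&H_1,M_1,E_1&0.58585023\\
M_2&4&H_2,E_2,E_2&0.58169529\\
M_3&4&H_3,E_3,E_4&0.58166975\\
E_1&4&H_0,H_2,M_1&0.56596773\\
E_2&8&H_1,H_3,M_2&0.56569371\\
E_3&4&H_1,H_3,M_3&0.56568888\\
E_4&4&H_2,H_2,M_3&0.56558053
\end{array}
\]
The numbers of edges between classes agree, so such a graph exists. It is
cellular, with $45$ vertices and $74$ edges.

Substitution shows that $d_xu_x\ge1+\sum_{y\sim x}g(u_x,u_y)$ in each of the
eleven rows. Hence the numbers $\hat\z_{xy}=g(u_x,u_y)/u_x$ satisfy
\[
d_y-\sum_{z\sim y,\ z\ne x}\hat\z_{yz}\ge\frac{1+g(u_x,u_y)}{u_y}
=\frac1{\hat\z_{xy}}
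\]
in the universal cover. The true values $\z$ are obtained by
iterating~(\ref{e:rec}) from $0$, so $\z\le\hat\z$, and therefore
$R_x\le u_x$. Thus $T\le24.41189452$, and the efficiency is at least
$20.58810548/29>0.70993467$.
\end{proof}

To obtain a graph of average degree $3$, one roots a large cover of this
graph as in Lemma~\ref{l:cover}, and attaches leaves to the root.

\section{Degrees in Optimal Graphs}\label{s:degrees}

An \emph{extremal sequence} is a sequence of reduced graphs, with $n$ and
the girth tending to infinity, for which $\Phi=o(n)$. Note that this forces
$m=O(n)$.

To find one, start with connected graphs for which the ratio
in~(\ref{e:kappa}) tends to $\kappa$. Repeatedly delete leaves, and then
repeatedly suppress the central vertex of any path of three vertices of
degree $2$. We call the result the \emph{core}. Each vertex removed has
$R_{x\rho}\ge1$, no other resistance increases, and $m-n$ is unchanged. So
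the ratio does not decrease. Since the ratio is at most $n/(m-n)$, the
cores have $m=O(n)$, and by Lemma~\ref{l:cover} suitable covers of them form
an extremal sequence.

\begin{theorem}\label{t:degrees}
In an extremal sequence, all but $o(n)$ edges join a vertex of degree $3$
to a vertex of degree $3$ or $4$.
\end{theorem}

\subsection{Local Conditions}

It is enough to prove Theorem~\ref{t:degrees} for some subsequence of any
given extremal sequence, so we may assume that the proportion of vertices
of each degree converges. Let $D\to\infty$ so slowly that the degrees which
are at most $D$ are uniformly integrable, and identify the $o(n)$ vertices
of larger degree with the root. This increases $\Phi$ by at most $o(n)$.
Delete the resulting loops at the root; there are only $o(n)$ of them,
since $\Phi\ge0$. Passing to a further subsequence, the graphs converge
locally, in the sense of~\cite{BS}, to a random locally finite tree with
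edges to the root.

Say that a tree \emph{occurs} if every ball in it, with its degrees, has
positive limiting frequency. The limit tree almost surely occurs. So it
suffices to show that an occurring tree has no edges to the root, has all
degrees $3$ or $4$, and has no two adjacent hubs.

No surgery on clusters from occurring trees has negative effect. Otherwise
we could perform it $\Omega(n)$ times, in places far apart, and
Lemma~\ref{l:surgery} would give a graph with $\Phi<0$.

To exploit this, suppose that $y$ is the top of a branch $\b$ of a cluster.
By~(\ref{e:rec}) and~(\ref{e:edge}), moving $y$ into the finite tree of the
cluster increases the value by $\tau(\b)=w/\z-\lambda+\kappa d_y/2$. A
\emph{closure} of $\b$ takes $j$ copies of $\b$, for some $j$, possibly
removes the top from all of them, and assembles the resulting branches
into clusters. Its \emph{price} is the total value of these clusters
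divided by $j$, less $\tau(\b)$ if the tops were removed. Let $\psi(\b)$ be
the infimum of the prices. Taking many copies of a cluster $X$ in an
occurring tree, and closing all their branches, gives
\begin{equation}\label{e:local}
\val(X)\le\sum_{\b\text{ a branch of }X}\psi(\b).
\end{equation}
Define
\[
\eta_{xy}=w_{xy}R_x-\psi(\b_{xy})-(\lambda-R_x)I_{xy}+\kappa/2.
\]
Then, in an occurring tree,
\begin{equation}\label{e:sum}
\sum_{y\sim x}\eta_{xy}\le0\ \text{ for every vertex $x$},\qquad
\eta_{\rho y}\le0\ \text{ for every edge $\rho y$}.
\end{equation}
The first of these is~(\ref{e:local}) for a single vertex. The second
is~(\ref{e:local}) for the edge $\rho y$, with the branch $\b_{y\rho}$ left
loose.

Each closure gives a lower bound on $\eta=\eta_{xy}$. Write $R=R_x$ and
$I=I_{xy}$, and put
\[
r_j=\frac1{jp},\qquad w_j=p(\lambda-R)-\frac1j,\qquad
\sigma=\frac1{2\z}-\frac1{2p}.
\]
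Attaching $j\ge2$ copies to a new vertex (a \emph{$j$-star}) has price
$\kappa/2+(r_j-\lambda)/j+wr_j$. Leaving the branch loose has price
$wr_1-\kappa/2$. If $y\ne\rho$, we can also remove the tops of two copies
and attach all the resulting branches to one new vertex. That vertex has
resistance $\z/(2p)$, and the price is $\frac14-(w-\frac\z2)\sigma$. These
three closures give
\begin{align}
\eta&\ge(R-r_j)(w-w_j)\qquad(j\ge2),\label{e:star}\\
\eta&\ge(R-r_1)(w-w_1)+r_1-1,\label{e:loose}\\
\eta&\ge\tfrac\kappa2-\tfrac14+wR-(\lambda-R)I
+\bigl(w-\tfrac\z2\bigr)\sigma.\label{e:merge}
\end{align}
If $\frac1{j+1}\le I\le\frac1j$ with $j\ge2$, then $w$ cancels from a convex
combination of~(\ref{e:star}) for $j$ and $j+1$, leaving
\begin{equation}\label{e:chord}
\eta\ge-p(r_j-R)(R-r_{j+1})\ge-\frac{RI}{4j(j+1)}.
\end{equation}
In what follows we use the bound $\kappa>0.7099$ from
Lemma~\ref{l:construction}.

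\begin{lemma}\label{l:small}
If $0<R_x\le\frac5{12}$ and $\z_{xy}\le\frac12$ then $\eta_{xy}>0$.
\end{lemma}
\begin{proof}
Let $j$ be the largest of $2,3,4$ with $I<1/j$, and suppose that
$\eta\le0$. By~(\ref{e:star}), $w\ge w_j\ge1.29p-1/j$. For $j=4,3,2$
respectively we have $p\ge\frac12,\frac35,\frac45$. So $w>0$, which means
that $y\ne\rho$, and $(w-\frac\z2)\sigma$ is at least $0$, $0.1$, $0.8$
respectively. Also $w\ge w_j$ gives $wR-(\lambda-R)I\ge-R/j$. Therefore,
by~(\ref{e:merge}),
\[
\eta\ge0.1049-\frac5{12j}+\Bigl(w-\frac\z2\Bigr)\sigma>0
\]
in all three cases, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{t:degrees}}

We work in a fixed occurring tree.

\subsubsection*{Step 1: there is no vertex of degree $2$}

Suppose that there is one. We first find a vertex $x$ of degree $2$, with
neighbours $y$ and $z$ (either of which may be the root), such that
\begin{equation}\label{e:choice}
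\tfrac13\le I_{xz}\le\tfrac12\qquad\text{and}\qquad R_y\le\tfrac5{12}.
\end{equation}
We always label the neighbours so that $I_{xy}\ge\frac12$. Let $R^*$ be the
supremum of the resistances in the tree.

If $R^*\le\frac23$ then any vertex of degree $2$ will do. Indeed,
$I_{xy}\le R_x\le\frac23$ and $\z_{xy}\le\frac14$, so
$R_y\le\frac14+\frac1{24}$ by~(\ref{e:edge}).

If $R^*>\frac23$ then $R^*-g(R^*,R^*)>\frac13$. So a vertex $x$ with $R_x$
close enough to $R^*$ has all its currents greater than $\frac13$, and hence
has degree $2$. One of its branches has $\eta\le0$. Eliminating $w$
between~(\ref{e:loose}) and the case $j=3$ of~(\ref{e:star}) gives
\[
\eta\ge\tfrac p2(R_x-r_3)\bigl(\tfrac1p+2R_x-3\bigr),
\]
so $1/p+2R_x\le3$ for this branch. The same then holds for $\b_{xy}$, which
has the larger conductance. For $\b_{xy}$ we also have $2R_x\ge1/p$. Hence
$\z\le\frac13$ and $\z R_x\le\frac\z2(3-\frac1p)\le\frac14$, so
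$R_y=\z(1+\z R_x)\le\frac5{12}$. This proves~(\ref{e:choice}).

Now put $v=R_y$, $p=p_{xz}$ and $q=p_{yx}=p/(1+p)\le\frac12$, so that
$R_x=1-q+(1-q)^2v$. Close $\b_{yx}$ by removing $x$ and putting the copies
of $\b_{xz}$ into $2$-stars, or into $3$-stars. Eliminating $w_{xz}$ as
in~(\ref{e:chord}), we get
\begin{align*}
\eta_{yx}&\ge\Bigl(\lambda p+\frac16\Bigr)R_x+\frac1{6p}-1-(\lambda-v)qv\\
&=\frac1{6q}-1+\frac v6-\frac{qv}3+qv^2
+\Bigl(\lambda-\frac16\Bigr)q(1-qv).
\end{align*}
Replace $\lambda-\frac16$ by the smaller number $1.543$, write $q=0.36+t$,
and use $1/q\ge1/0.36-t/0.36^2+2t^2/0.36^2$. This gives
\begin{align*}
\eta_{yx}\ge{}&0.01844-0.15331v+0.36v^2\\
&+(v-v_1)(v-v_2)t+(2.572-1.543v)t^2,
\end{align*}
where $v_1=0.20784\ldots$ and $v_2=1.23644\ldots$. The coefficient of $t^2$
is at least $2.572(1-v/v_2)^2$, so the last two terms total at least
$-0.1487(v-v_1)^2$. Thus
\[
\eta_{yx}\ge0.012-0.0915v+0.211v^2>0.035v^2\ge v^3/12.
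\]
If $y=\rho$ this contradicts~(\ref{e:sum}). Otherwise, consider the other
branches attached at $y$. Those with $\z\le\frac12$ have $\eta>0$, by
Lemma~\ref{l:small}. The rest have $I<v/2<\frac14$, so~(\ref{e:chord}) gives
$\eta\ge-vI^3/3\ge-Iv^3/12$. Since the currents at $y$ sum to $1$, we again
contradict~(\ref{e:sum}).

\subsubsection*{Step 2: the degrees are $3$ and $4$, and no edge meets the
root}

All degrees are now at least $3$. Induction in~(\ref{e:rec}) shows that
$w\le\z\le2/(d+1)\le\frac12$ for a branch whose top has degree $d$. A vertex
of degree at least $5$ would have $R_x\le\frac25$, which is impossible by
Lemma~\ref{l:small} and~(\ref{e:sum}).

Joining two copies of a branch to each other shows that
$\psi\le w\z/(1-\z^2)\le\frac13<\frac\kappa2$. An edge $\rho y$ would
therefore have $\eta_{\rho y}>0$, so there is none. In particular every
branch has $\z\ge\frac13$, this being the value in the $4$-regular tree.

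\subsubsection*{Step 3: $\kappa\le0.715$}

By Lemma~\ref{l:small} and~(\ref{e:sum}), all resistances in occurring trees
exceed $\frac5{12}$. Let $\mu=1.715$. For $u,v>\frac5{12}$ we have
$s>\frac56$ and $g>0.15$. In this range $F_\mu$ increases with $g$ when $s$
is fixed, so $F_\mu(u,v)\le F_\mu(s/2,s/2)$. By~(\ref{e:diag}) this is less
than $0.715$, since with $t=d-2$ the required inequality is
$0.715t^3-0.57t^2-2t+2>0$, which holds for all $t>0$.

Now~(\ref{e:F}) gives $n-T\le0.715(m-n)+o(n)$ along our sequence. But
$n-T=\kappa(m-n)+o(n)$ and $m-n\ge n/2-o(n)$, and the claim follows.

\subsubsection*{Step 4: no two hubs are adjacent}

At a hub we have $R\le\frac12$, and all currents are at most $\frac13$.
By~(\ref{e:sum}) and~(\ref{e:chord}), every branch attached there has
$\eta\le R/48\le\frac1{96}$. Suppose that one of them has $w\ge0.425$. Since
$\sigma\ge4(p-\frac12)$, we have
\[
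\bigl(w-\tfrac\z2\bigr)\sigma\ge0.7\bigl(p-\tfrac12\bigr)
\ge R(\lambda-R)\bigl(p-\tfrac12\bigr).
\]
So~(\ref{e:merge}) gives
\[
\eta\ge\frac\kappa2-\frac14+0.425R-\frac{R(\lambda-R)}2
\ge0.1045-0.4295R+\frac{R^2}2>0.012,
\]
a contradiction. It follows that a branch whose top is a hub has
$\frac13\le\z\le\frac25$ and $w\le0.16(1+3\cdot0.425)=0.364$.

Suppose now that an edge joins two hubs. Apply~(\ref{e:local}) to this edge,
closing both branches with $3$-stars. As $r_3\ge\frac12$ is at least the
resistance of either hub, the inequality stays true when $w$ and $w'$ are
raised to $0.364$ and $\kappa$ is raised to $0.715$. It then reads
\[
\frac{1.285}3-\Bigl(\frac13+0.364\Bigr)
\Bigl(\frac1{3(1-\z)}+\frac1{3(1-\z')}\Bigr)
+0.364\,\frac{\z+\z'}{1-\z\z'}\le0.
\]
The left side is concave in each variable on $[\frac13,\frac25]^2$, and
exceeds $10^{-4}$ at all four corners. This contradiction completes the
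proof of Theorem~\ref{t:degrees}.\qed

\section{A Lower Bound for Cellular Graphs}\label{s:cellular}

\begin{theorem}\label{t:cellular}
Every cellular graph has efficiency at most $0.70993474$. If its efficiency
exceeds $0.70993467$, then its average degree lies in $[3.2885,3.2918]$ and
it has at least $n/200$ cells of each kind.
\end{theorem}

The idea is to cut the links one at a time, attaching a fixed infinite
branch (a \emph{plug}) on each side, until only isolated cells remain. We
choose the plugs, and the order of cutting, so that the quantity $\Delta$
in~(\ref{e:switch}) is never negative.

Define infinite branches $h_\pm$, $e_\pm$ and $e_0$ recursively by
\begin{gather*}
e_-=[h_+,[\omega,\xi]],\qquad h_+=[e_-,e_-,[\xi,\xi]],\\
e_+=[h_+,\nu],\qquad e_0=[h_-,\nu],\qquad h_-=[e_+,e_+,e_+],
\end{gather*}
where $\omega=[e_-,e_-,e_-]$, $\xi=[h_+,h_+]$ and
$\nu=[\omega,[\omega,[h_-,h_+]]]$. Thus $h_+$ and $e_-$ are the hub side and
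the end side of a link in the tree made entirely of $Y$-cells. The top of
$h_-$ is a $P$-cell, and the tops of $e_+$ and $e_0$ are ends of $Z$-cells.
Iterating~(\ref{e:rec}) gives, to within one unit in the last place,
\begin{align*}
h_-&=(0.38385633,\,0.306498),&e_-&=(0.46436633,\,0.357285),\\
h_+&=(0.38524618,\,0.309900),&e_0&=(0.46465261,\,0.358843),\\
&&e_+&=(0.46495288,\,0.360042).
\end{align*}

\begin{proof}[Proof of Theorem~\ref{t:cellular}]
By passing to covers we may take the girth as large as we like, and so
ignore the errors in Lemma~\ref{l:surgery}. At each end of each $Z$-cell
\emph{mark} one of its two links, choosing a link to a $P$-cell if there is
one. When a link is cut, its hub receives the plug $e=e_+$ if it is a
$P$-cell and $e=e_-$ otherwise. Its end receives the plug $h=h_-$ if the
link is marked and $h=h_+$ otherwise.

Count each plug as contributing $wR_x$ to $T$. If the hub side and end side
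of the link are currently $\b_1$ and $\b_2$, then cutting it decreases $T$
by
\[
K(\b_1,\b_2)-K(\b_1,e)-K(h,\b_2)=\Delta-K(h,e),
\]
where $\Delta$ is given by~(\ref{e:switch}) with $\b_1'=h$ and $\b_2'=e$. All
trees that arise are cellular, so the bounds $L_i$ and $U_i$ in the
Appendix apply throughout. In particular, $L_1$ and $L_4$ show that if all
four differences have the same sign then
\begin{equation}\label{e:Delta}
\Delta\ge1.479\,(\delta w_1\,\delta\z_2+\delta w_2\,\delta\z_1
+0.67\,\delta\z_1\,\delta\z_2).
\end{equation}
We cut the links in five rounds, with $n_i$ links in round $i$.

\smallskip\noindent\emph{Round 1: links from $P$-cells to $Y$-cells.}
Here $(h,e)=(h_+,e_+)$, while $\b_1\le U_3$ and $\b_2\le U_8$.
So~(\ref{e:Delta}) gives $\Delta\ge4.8\cdot10^{-6}$.

From now on, the end side of every link is at least $e_-$, and the hub side
is at least $h_+$ unless the hub is a $P$-cell. To see this we check that
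these bounds are preserved by the recursion through a cell. For a $Y$-cell,
whose ends no longer meet $P$-cells, this is the definition of $e_-$ and
$h_+$. For a $Z$-cell it follows from $[L_1,L_4]\ge e_-$ and
$[L_2,L_3]\ge(0.478,0.38)\ge[\xi,\xi]$.

\smallskip\noindent\emph{Round 2: marked links whose hub is not a
$P$-cell.} Here $(h,e)=(h_-,e_-)$ and $\b_1\ge h_+$. By the choice of marks,
the other link at this end does not go to a $P$-cell either. So
$\b_2\ge[h_+,L_4]\ge(0.4649,0.3596)$, and $\Delta\ge8\cdot10^{-6}$.

\smallskip\noindent\emph{Round 3: unmarked links whose hub is not a
$P$-cell.} Here $(h,e)=(h_+,e_-)$, so $\Delta\ge0$.

Every remaining link joins a $P$-cell to an end of a $Z$-cell, and each hub
of a $Z$-cell now carries three plugs $e_-$. Hence the following bounds are
preserved by the recursion: $\b_1\le h_-$ on all links, $\b_2\le e_+$ on
marked links, and $\b_2\le e_0$ on unmarked links. They remain valid as
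further links are cut.

\smallskip\noindent\emph{Round 4: the remaining unmarked links.} Here
$(h,e)=(h_+,e_+)$, while $\b_1\le h_-$ and $\b_2\le e_0$. So
$\Delta\ge4.38\cdot10^{-6}$.

\smallskip\noindent\emph{Round 5: the remaining marked links.} Here
$(h,e)=(h_-,e_+)$, so $\Delta\ge0$.

\smallskip
It remains to add up. Let $n_P,n_Y,n_Z$ be the numbers of cells, and put
$k=n_1+n_4-n_2$. Counting links at hubs and at ends gives $n_Y=4n_P+2n_Z$.
Also $n_2+n_5=2n_Z$, $n_1+n_4+n_5=4n_P$ and $n_2+n_3=3n_Y+6n_Z$. Therefore
\begin{gather*}
n_Y=4n_Z+k,\qquad n_P=\tfrac12n_Z+\tfrac14k,\qquad n_3=18n_Z+3k-n_2,\\
n=22.5n_Z+4.25k,\qquad m-n=14.5n_Z+2.75k.
\end{gather*}
Let $T_P,T_Y,T_Z$ be the values of $T$ for the fully plugged cells, and
write $K_{+-}=K(h_+,e_-)$, and so on. The original graph satisfies
\[
T\ge c_1n_Z+c_2k-c_3n_2+10^{-6}(4.8n_1+8n_2+4.38n_4),
\]
where, as computed in the Appendix,
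\begin{align*}
c_1&=4T_Y+\tfrac12T_P+T_Z-18K_{+-}-2K_{-+}>12.2059463,\\
c_2&=T_Y+\tfrac14T_P-3K_{+-}-K_{++}\in[2.29767515,\,2.29767517],\\
c_3&=K_{++}+K_{--}-K_{+-}-K_{-+}<9.5\cdot10^{-6}.
\end{align*}
Consequently
\begin{equation}\label{e:final}
10^6\bigl(T-n+0.70993467(m-n)\bigr)\ge-n_Z+0.29n_1+2.9n_2-0.13n_4.
\end{equation}
Adding $0.07(m-n)=1.015n_Z+0.1925k$ makes every coefficient on the right
positive. This proves the first assertion.

If the efficiency exceeds $0.70993467$ then the right side
of~(\ref{e:final}) is negative. Since $n_4\le2n_Z$, it follows that $n_Z>0$
and that $t=k/n_Z$ lies in $[-0.35,6.4]$. The average degree is
$(296+56t)/(90+17t)$, and the other assertions follow.
\end{proof}

\section{Reduction to Cellular Graphs}\label{s:defects}

Let $\kappa_0\le\kappa$ be the supremum of the efficiencies of cellular
graphs, and put $\Phi_0=T-n+\kappa_0(m-n)$. Call an unrooted graph
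\emph{plain} if all its degrees are $3$ or $4$ and no two hubs are
adjacent. We distinguish five kinds of \emph{defect} in a plain graph:
\begin{enumerate}
\item a vertex of degree $3$ adjacent to no hub;
\item a vertex adjacent to three hubs;
\item an edge joining two ends;
\item a middle adjacent to two middles;
\item a pair of edges joining the same hub to middles.
\end{enumerate}
Adjacencies are counted with multiplicity. A plain graph with no defects
is cellular. We remove defects by switching them with edges of a nearly
optimal cellular graph.

\begin{lemma}\label{l:repair}
There are constants $c,C>0$ such that every plain graph has a finite cover
$G$ with the following property. If $G$ has $s$ defects, then by adding at
most $Cs$ vertices and edges and making some switches we can obtain a
cellular graph $G'$ with $\Phi_0(G')\le\Phi_0(G)-cs$.
\end{lemma}
\begin{proof}
Write $\b\succ\b'$ if $\z>\z'$ and $w+\z/4>w'+\z'/4$. In a plain graph every
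edge has $K>\frac14$, by the first bounds in the Appendix. So,
by~(\ref{e:switch}), a switch has $\Delta>0$ if $\b_i\succ\b_i'$ for
$i=1,2$, or if $\b_i'\succ\b_i$ for $i=1,2$.

Add a disjoint cellular graph $J$. Take a defect of the earliest kind
present, and switch an edge $xy$ at that defect with an edge $x'y'$ of $J$,
as follows. All the bounds quoted are from the Appendix.
\begin{enumerate}
\item Let $x$ be the defect and $y$ any neighbour. Let $x'y'$ be a link with
end $x'$. Then $\b_1\ge(0.4736,0.3606)\succ U_2\ge\b_1'$ and
$\b_2\ge(\frac49,\frac{41}{135})\succ U_1\ge\b_2'$.
\item Let $x$ be the defect and $y$ any neighbour. Let $x'y'$ join the
middles of a $Z$-cell. Then $\b_i'\ge L_3\succ(0.4516,0.345)\ge\b_i$ for
$i=1,2$.
\item Let $xy$ be the defect. Choose $x'y'$ as in the previous case; the
same bounds hold.
\item Let $x$ be the defect and $y$ an adjacent middle. Let $x'$ be the
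middle of a $Y$-cell and $y'$ one of its ends. Then
$\b_1\ge L_4\succ U_5\ge\b_1'$ and $\b_2\ge L_3\succ U_4\ge\b_2'$.
\item Let $x$ be the hub and $y$ one of the middles. Let $x'$ be a $P$-cell
and $y'$ any neighbour. Then $\b_1\ge L_6\succ U_3\ge\b_1'$ and
$\b_2\ge L_5\succ U_2\ge\b_2'$.
\end{enumerate}
In each case the graph stays plain, the number of defects of the current
kind falls, and no defect of an earlier kind appears. A switch creates or
destroys only a bounded number of defects. So the process reaches a
cellular graph after between $c's$ and $C's$ switches, for absolute
constants $c',C'>0$.

Suppose that $G$ and $J$ have girth at least $2\ell$, and that the edges of
$J$ which we use are at mutual distance at least $2\ell$. Then at every
stage the girth is at least $\ell$, and each unused edge is at distance at
least $\ell$ from all defects and all earlier switches. In particular its
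branches are within $o(1)$ of their values in $J$. The comparisons above
are strict, so by Lemma~\ref{l:surgery} we can fix $\ell$ and $\delta>0$
such that every switch lowers $T$ by at least $\delta$.

By Theorem~\ref{t:cellular} there is an integer $C''=C''(\ell)$ such that
any $J$ with efficiency above $0.70993467$ and $C''s$ vertices contains
enough well separated edges of each sort. Choose $J$ with efficiency above
this value, and so close to $\kappa_0$ that
$\Phi_0(J)\le\delta c'|J|/(2C'')$. Replacing both graphs by covers, we may
assume that they have large girth and that $|J|=C''s$. (There is nothing
to prove if $s=0$.) Then
$\Phi_0(G')\le\Phi_0(G)+\delta c's/2-\delta c's$, as required.
\end{proof}

\begin{corollary}\label{c:extremal}
We have $\kappa=\kappa_0$. In an extremal sequence all but $o(n)$ vertices
lie in cells, and the average degree is within $o(1)$ of
$[3.2885,3.2918]$.
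\end{corollary}
\begin{proof}
Delete the root and all vertices meeting the $o(n)$ exceptional edges of
Theorem~\ref{t:degrees}. Take three copies of what is left, and restore the
degrees by attaching the three copies of each severed edge to a new vertex.
This gives a plain graph. By the remark after Lemma~\ref{l:surgery} it has
$\Phi=o(n)$.

Lemma~\ref{l:repair}, together with $\Phi_0(G')\ge0$, now gives
\[
o(n)=\Phi=\Phi_0+(\kappa-\kappa_0)(m-n)\ge cs+(\kappa-\kappa_0)n/2.
\]
Hence $\kappa=\kappa_0$ and $s=o(n)$, so all but $o(n)$ vertices lie in
cells. Moreover the graphs $G'$ have efficiency tending to $\kappa_0$, and
average degree within $o(1)$ of that of the original graphs. The last
assertion therefore follows from Theorem~\ref{t:cellular}.
\end{proof}

\section{The Structure of Optimal Graphs}\label{s:optimal}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The bounds on $\kappa$ follow from Lemma~\ref{l:construction},
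Theorem~\ref{t:cellular} and Corollary~\ref{c:extremal}. We know that
$b(\a)\ge1-\kappa(\a-2)/2$. Since $b$ is convex and continuous, equality
holds on a closed interval starting at $2$. By Lemma~\ref{l:cover}, this
interval contains every limit point of the average degrees of an extremal
sequence. So it extends at least to $3.2885$.

Conversely, suppose that equality holds at some $\a>2$. Then there are
graphs with average degree tending to $\a$ for which the ratio
in~(\ref{e:kappa}) tends to $\kappa$. Passing to the core does not decrease
the average degree, so $\a\le3.2918$ by Corollary~\ref{c:extremal}. As
$a=2b$, this completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:structure}]
By Theorem~\ref{t:JW} we may add a root and $o(n)$ edges so that
$B(G_n)\le b(\a)+o(1)$.

Suppose that $\a\le3.288$. By Theorem~\ref{t:main}, the ratio
in~(\ref{e:kappa}) tends to $\kappa$ and $m-n=(\a-2)n/2+o(n)$. So passing to
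the core increases $\sum_x(1-R_{x\rho})$ by only $o(n)$. This has three
consequences.

First, only $o(n)$ of the deleted vertices were not leaves to begin with,
since each of them had a pendant neighbour of resistance at least $2$.
Secondly, only $o(n)$ deleted vertices were adjacent to a vertex having
degree at most $4$ in the core, since each has resistance at least
$\frac54$. Thirdly, only $o(n)$ vertices are suppressed. To see this we
argue as in~\cite[Section~8]{JW}. Let $r$ be the larger resistance to the
root of the two outer neighbours of the path. The suppressed vertex has
resistance at least $1+r/4$, and the resistance of a neighbour falls from
at least $\frac34$ to at most $\frac23+r$. So the sum increases by at least
$\frac1{48}$.

Corollary~\ref{c:extremal} now shows that all but $o(n)$ vertices of $G_n$
are leaves or lie in cells. A core of average degree $\a_n$ has
$2(m-n)/(\a_n-2)$ vertices, which gives the number of leaves.

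Now suppose that $\a\ge3.292$, and that infinitely many $G_n$ have at least
$\gamma n$ leaves, where $0<\gamma<1$. Deleting $\lfloor\gamma n\rfloor$ of
them shows that $b(\a)\ge\gamma b(2)+(1-\gamma)b(\a')$, where
$\a=2\gamma+(1-\gamma)\a'$. By convexity $b$ is linear on $[2,\a']$, which
contradicts Theorem~\ref{t:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:conj}]
The line $1-\kappa(\a-2)/2$ takes the value $1$ at $2$, and exceeds
$0.526>l(\frac{10}3)$ at $\frac{10}3$. It therefore lies above the convex
function $f$ on $[2,\frac{10}3]$. So it remains to prove that
$b(\a)\ge l(\a)$ for $\a\ge\frac{10}3$.

Put $x=1/\a$, $y=1/(\a-2)$, $k=x^2+y^2$ and $\mu=x+y+y^2$. The tangent to
the convex function $l$ at $\a$ is $d\mapsto\mu-kd/2$, so $F_\mu(u,u)\le k$
by~(\ref{e:diag}). Since $y\le\frac34$ and $x/y=1/(1+2y)$, we have
$\mu\le2.15y$ and $k\ge1.16y^2$. Hence $\mu^2/4\le k$.

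Regard $F_\mu$ as a function of $g\ge0$ and $s\ge2\sqrt{g(1+g)}$, where
equality corresponds to $u=v$. It is concave in $s$, with its peak at
$s=(\mu+g)/2$. Let $g_0$ be the value of $g$ for which this peak lies on the
boundary. For $g\ge g_0$ the maximum over $s$ is attained when $u=v$, so is
at most $k$. On $[0,g_0]$ the peak value is a convex function of $g$, equal
to $\mu^2/4$ at $0$ and at most $k$ at $g_0$. Thus $F_\mu\le k$ everywhere.
By~(\ref{e:F}) and Lemma~\ref{l:cover}, $b(\a)\ge\mu-k\a/2=l(\a)$.
\end{proof}

\section{Open Problems}\label{s:open}

Corollary~\ref{c:extremal} identifies $\kappa$ as the supremum of the
efficiencies of cellular graphs, but it does not say how the cells should
be linked.

\begin{question}
Is $\kappa$ the efficiency of some finite cellular graph?
\end{question}
\noindent%
If so, then $a(3)$ is algebraic. Non-rigorous calculations suggest that the
graph in Section~\ref{s:upper} misses the optimum by less than $10^{-8}$,
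and that the best graph has average degree $273/83$.

\begin{question}
Do all extremal sequences have the same limiting average degree?
\end{question}
\noindent%
By the proof of Theorem~\ref{t:structure}, a positive answer would show
that $\a^*$ is the sharp threshold for leaves whose existence is
Conjecture~2 of~\cite{JW}.

\begin{thebibliography}{9}

\bibitem{Aomoto} K.~Aomoto. Point spectrum on a quasi homogeneous tree.
\emph{Pacific J. Math.}, 147:231--242, 1991.

\bibitem{ABS} N.~Avni, J.~Breuer and B.~Simon. Periodic Jacobi matrices on
trees. \emph{Adv. Math.}, 370, 2020. arXiv:1911.02612.

\bibitem{BC} R.~A. Bailey and P.~J. Cameron. Using graphs to find the best
block designs. arXiv:1111.3768, 2011.

\bibitem{BS} I.~Benjamini and O.~Schramm. Recurrence of distributional
limits of finite planar graphs. \emph{Electron. J. Probab.}, 6, no.~23,
2001.

\bibitem{Hubbard} J.~Hubbard. Generalized Wigner lattices in one dimension
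and some applications to tetracyanoquinodimethane (TCNQ) salts.
\emph{Phys. Rev. B}, 17:494--505, 1978.

\bibitem{JW} J.~R. Johnson and M.~Walters. Optimal resistor networks.
arXiv:2206.08095, 2022.

\bibitem{LP} R.~Lyons and Y.~Peres. \emph{Probability on Trees and
Networks}. Cambridge University Press, 2016.

\end{thebibliography}

\section*{Appendix: Numerical Bounds on Branches}

Suppose that all degrees are $3$ or $4$. The recursion~(\ref{e:rec}) is
increasing in every variable and preserves $[0,\frac12]^2$, where
$(d-1)\z^2\le\frac12$. So the pair $(\z,w)$ of a branch is the limit of the
recursion started from arbitrary values in this square at great depth, and
the convergence is geometric. In particular, any system of bounds which is
preserved by the recursion is valid. Each bound below is checked by one
substitution in~(\ref{e:rec}).

\subsubsection*{Plain graphs}

A branch is at least $(\frac38,\frac{43}{160})$ if its top is a hub, and at
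least $(\frac49,\frac{41}{135})$ otherwise. Hence every edge has
$K\ge0.28$. If the top and both children have degree $3$, then the branch
is at least $(0.4736,0.3606)$.

\subsubsection*{No defects of kind 1}

A branch whose top is a hub is at most $(0.3926,0.345)$. A branch whose top
has degree $3$ is at most $(0.4842,0.411)$, $(0.4673,0.376)$ or
$(0.4516,0.345)$, according as none, one or both of its children are hubs.
Here we use that a degree-$3$ child of such a top itself has a hub as a
child.

\subsubsection*{No defects of kinds 1, 2 or 3}

The following are lower bounds. The last column gives the expression with
which each is to be compared.
\begin{center}\small
\begin{tabular}{l|l|l}
top of the branch&lower bound&check\\\hline
hub&$L_1=(0.3833,0.303)$&$[L_4,L_4,L_4]$\\
end, with two hub children&$L_2=(0.4477,0.321)$&$[L_1,L_1]$\\
middle, with a hub child&$L_3=(0.4610,0.345)$&$[L_1,L_2]$\\
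degree $3$, with hub and middle children&$L_4=(0.4638,0.354)$&$[L_1,L_3]$\\
middle, with no hub child&$L_5=(0.4751,0.370)$&$[L_2,L_2]$\\
hub, with a middle child&$L_6=(0.3850,0.308)$&$[L_4,L_4,L_5]$
\end{tabular}
\end{center}

\subsubsection*{Cellular graphs}

In addition to the bounds $L_i$ we have the following upper bounds.
\begin{center}\small
\begin{tabular}{l|l|l}
top of the branch&upper bound&check\\\hline
hub&$U_1=(0.385920,0.31380)$&$[U_2,U_2,U_7]$\\
end&$U_2=(0.465130,0.36140)$&$[U_1,U_6]$\\
hub, with three end children&$U_3=(0.383935,0.30723)$&$[U_2,U_2,U_2]$\\
end, with two hub children&$U_4=(0.448801,0.32784)$&$[U_1,U_1]$\\
middle, with hub and end children&$U_5=(0.461412,0.34811)$&$[U_3,U_4]$\\
middle, with a hub child&$U_6=(0.464112,0.35657)$&$[U_3,U_5]$\\
middle&$U_7=(0.478518,0.38377)$&$[U_4,U_5]$\\
end of a $Y$-cell&$U_8=(0.464540,0.35864)$&$[U_1,U_5]$
\end{tabular}
\end{center}

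\subsubsection*{The constants in Theorem~\ref{t:cellular}}

The resistances in the fully plugged cells are as follows, to within
$10^{-8}$.
\[
\begin{array}{c|ccc}
&\text{hub}&\text{middle}&\text{end}\\\hline
P&0.46724856&&\\
Y&0.46918036&0.58161727&0.56553855\\
Z&0.46980274&0.58584692&0.56596322
\end{array}
\]
Denote them by $H_P$, by $H_Y,M_Y,E_Y$, and by $H_Z,M_Z,E_Z$. Put
$S_Y=H_Y+M_Y+2E_Y$ and $S_Z=2(H_Z+M_Z+E_Z)$. Then
\begin{align*}
T_P&=H_P+4w(e_+)H_P,\\
T_Y&=S_Y+3w(e_-)H_Y+4w(h_+)E_Y,\\
T_Z&=S_Z+6w(e_-)H_Z+2\bigl(w(h_-)+w(h_+)\bigr)E_Z.
\end{align*}
Also $K_{+-}=w(e_-)H_Y+w(h_+)E_Y$ and $K_{-+}=w(e_+)H_P+w(h_-)E_Z$, while
$K_{++}=w(e_+)H+w(h_+)E$ with $H=0.46930952$ and $E=0.56640876$ to the same
accuracy. Most terms cancel. Carrying one further decimal place through the
calculation, we find
\begin{align*}
c_1&=4S_Y+\tfrac12H_P+S_Z+2w(h_+)(E_Z-E_Y)+6w(e_-)(H_Z-H_Y)\\
&\in[12.2059463,\,12.2059464],\\
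c_2&=S_Y+\tfrac14H_P-w(h_+)(E-E_Y)-w(e_+)(H-H_P)\\
&\in[2.29767515,\,2.29767517].
\end{align*}
Finally, (\ref{e:switch}) gives $9.4\cdot10^{-6}<c_3<9.5\cdot10^{-6}$.

\end{document}
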